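\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{eg}[theorem]{Example}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\N}{\mathbb N_0}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\wG}{\widehat G}
\newcommand{\m}{\mathbf m}

\title{Weighted discrete hypergroups:\\ block multipliers and sharp exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Alaghmandan and Samei proved that a weighted hypergroup algebra is isomorphic to an operator algebra when an associated function $\Omega$ is a Littlewood multiplier. We obtain this conclusion from a strictly weaker hypothesis. With it we decide, for every compact connected Lie group, which polynomial weights on the dual give operator algebras. For $\SU(n)$ the exact condition on the order is $\beta>\frac12\lfloor\frac{n-1}2\rfloor$. For dimension weights on the dual of $\SU(n)$ it is $\beta>0$ if $n=2$, and $\beta>\frac12$ for all $n\ge3$. In both cases the earlier sufficient condition was $\beta>\frac{n-1}2$. We also characterize the Arens regular weighted algebras of discrete hypergroups.
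\end{abstract}

\section{Introduction}

In a discrete hypergroup the product of two points is a finitely supported probability measure. Discrete groups are examples, and so is the dual $\wG$ of a compact group, where the product records how a tensor product decomposes. A weight $\omega$ on a hypergroup $H$ gives a Banach algebra $\ell^1(H,\omega)$. For the weights on $\wG$ considered below, this is the algebra of class functions in a Beurling--Fourier algebra of $G$.

Alaghmandan and Samei \cite{AS} asked when $\ell^1(H,\omega)$ is Arens regular, and when it is isomorphic to an operator algebra, that is, to a closed subalgebra of some $\mathcal B(\mathcal H)$. They gave sufficient conditions in terms of
\[
\Omega(x,y)=\frac{\omega(\delta_x*\delta_y)}{\omega(x)\omega(y)}.
\]
This function measures the size of each product, but not how much different products overlap. We show that the overlap matters for the second question, and that taking it into account gives exact answers on duals of Lie groups.

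Section~\ref{s:hyp} fixes notation, attaches an integer $p(G)\le\rank G$ to each compact connected Lie group, and proves that $p(G)$ controls the overlap of products in $\wG$. Section~\ref{s:weights} treats weights. It includes a sharper form, valid for all simple groups, of an inequality of Collins, Lee and \'Sniady \cite{CLS} for $\SU(n)$.

For groups, Arens regularity is equivalent to $0$-clustering of $\Omega$, by Craw and Young \cite{CY}; see also \cite{BR} and \cite[Theorem 8.11]{DL}. For hypergroups, \cite[Theorem 4.4]{AS} shows that strong $0$-clustering suffices, and \cite[Remark 4.5]{AS} notes that the lack of cancellation obstructs the group proof of a converse. In Section~\ref{s:arens} we prove that ordinary $0$-clustering is necessary and sufficient (Theorem~\ref{t:arens}).

The operator algebra question goes back to Varopoulos \cite{Va}, who found the critical exponent $1/2$ for polynomial weights on $\Z$. Lee, Samei and Spronk \cite{LSS} used Littlewood multipliers to treat groups of polynomial growth. Beurling--Fourier algebras were studied in \cite{GLSS,CLS}, where the exponent is found for tori and $\beta>(n^2-1)/2$ is shown to suffice for $\SU(n)$. The closest result to ours is \cite[Theorem 5.2]{AS}: if $\Omega$ is a Littlewood multiplier, then $\ell^1(H,\omega)$ is isomorphic to an operator algebra. On the dual of $\SU(n)$ it was used to obtain the range $\beta>(n-1)/2$, the best of which we are aware.

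Section~\ref{s:op} contains the main results. Theorem~\ref{t:block} extends that criterion from single points to blocks of points. We deduce that the polynomial weight of order $\beta$ on $\wG$ gives an operator algebra \emph{if and only if} $\beta>p(G)/2$, whereas the Littlewood condition holds if and only if $\beta>\frac12\rank G$ (Theorem~\ref{t:poly}). Theorem~\ref{t:dim} gives the exact range for dimension weights on the dual of $\SU(n)$. In the Appendix we show that $p(G)=\lfloor r/2\rfloor$ in type $A_r$ and $p(G)=\lfloor r/3\rfloor$ in types $B_r,C_r,D_r$. Theorem~\ref{t:poly} also covers the five exceptional types, but we have not evaluated $p(G)$ for them.

\section{Discrete hypergroups and examples}\label{s:hyp}

\subsection{Definition}

Throughout, $H$ is a discrete hypergroup as in \cite{Je}. Thus $\ell^1(H)$ is a Banach algebra with unit $\delta_e$, and each $\delta_x*\delta_y$ is a probability measure with finite support $x*y$. There is an involution $x\mapsto\check x$ which reverses products, and $e\in x*y$ exactly when $y=\check x$. The relations $t\in x*y$, $y\in\check x*t$ and $x\in t*\check y$ are equivalent \cite[Section 4.1]{Je}. Hence, for finite $X,K\subseteq H$,
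\begin{equation}\label{e:proper}
(X*y)\cap K=(y*X)\cap K=\emptyset\quad\text{for all but finitely many }y.
\end{equation}

\subsection{The dual of compact Lie groups}

Let $G$ be a compact group. For $\lambda\in\wG$ write $V_\lambda$ for the representation space and $d_\lambda$ for its dimension. If $N(\lambda,\mu;\nu)$ is the multiplicity of $V_\nu$ in $V_\lambda\otimes V_\mu$, then $\wG$ is a commutative hypergroup with
\[
\delta_\lambda*\delta_\mu(\nu)=N(\lambda,\mu;\nu)\frac{d_\nu}{d_\lambda d_\mu}.
\]

Suppose that $G$ is a simply connected compact Lie group of rank $r\ge1$. Let $\alpha_i$ be the simple roots, $X_i,Y_i$ the corresponding raising and lowering operators, $W$ the Weyl group, $\varpi_i$ the fundamental weights, and $\rho=\sum\varpi_i$. Writing $\lambda=\sum\lambda_i\varpi_i$, we identify the weight lattice with $\Z^r$ and $\wG$ with $\N^r$. Put $|\lambda|=\max_i\lambda_i$. We use four standard facts; see \cite{FH,Ku} for background.

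\begin{itemize}
\item[(R1)] If $N(\lambda',\mu';\nu')>0$, then $N(\lambda+\lambda',\mu+\mu';\nu+\nu')\ge N(\lambda,\mu;\nu)$. Indeed, by the Borel--Weil theorem these numbers count invariant sections of line bundles on a product of three flag varieties, and multiplication by a nonzero section is injective.

\item[(R2)] If $K\ge1$ and $\lambda_i+1\le K(\mu_i+1)$ for all $i$, then $d_\lambda\le K^{\dim G}d_\mu$. This follows from Weyl's dimension formula.

\item[(R3)] If $U$ is irreducible and $\lambda,\lambda+\gamma\in\N^r$, the multiplicity of $V_{\lambda+\gamma}$ in $V_\lambda\otimes U$ is the dimension of the space of $u\in U$ of weight $\gamma$ with $X_i^{\lambda_i+1}u=0$ for all $i$ \cite{PRV}.

\item[(R4)] With $\mathcal P$ denoting Kostant's partition function, Steinberg's formula reads
\[
N(\lambda,\mu;\nu)=\sum_{v,w\in W}\det(vw)\,\mathcal P\big(v(\lambda+\rho)+w(\mu+\rho)-\nu-2\rho\big).
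\]
Moreover, $\mathcal P$ is piecewise quasi-polynomial \cite{St,SV}. That is, there is a finite set $\mathcal F$ of integral linear forms such that $\mathcal P$ agrees with a member of $\mathcal E$ on each subset of $\Z^r$ where every $h\in\mathcal F$ has constant sign ($+$, $0$ or $-$). Here $\mathcal E$ is the space of quasi-polynomials of a fixed period and bounded degree. It is finite-dimensional, and invariant under $W$ and translations.
\end{itemize}

For $S\subseteq\{1,\dots,r\}$, let $\Z^S$ and $\N^S$ be the sets of weights and of dominant weights supported in $S$. For $1\le j\le r$ put
\[
\Gamma(S,j)=\{\lambda-\lambda':\ \lambda,\lambda'\in\N^S,\ \ (\lambda*m\varpi_j)\cap(\lambda'*m\varpi_j)\neq\emptyset\text{ for some }m\in\N\}.
\]
By (R1), this is a subgroup of $\Z^S$.

\begin{dfn}
For simply connected $G$, set
\[
p(G)=\max_{S,j}\big(|S|-\rank\Gamma(S,j)\big).
\]
For any other compact connected Lie group $G$, set $p(G)=p(\widetilde G)$ if $G$ is semisimple with universal cover $\widetilde G$, and $p(G)=\rank G$ if $G$ is not semisimple.
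\end{dfn}

Return to simply connected $G$. The \emph{boxes}
\[
\{\lambda:\ 2^{a_i}\le\lambda_i+1<2^{a_i+1}\text{ for all }i\}\qquad(a\in\N^r)
\]
partition $\wG$. We call $n=\max_i a_i$ the \emph{level} of the box, and also of its points and nonempty subsets. There are at most $(n+1)^r$ boxes of level $n$. From now on, $C$ denotes a constant which may change from line to line. It depends only on $G$ and, where one is involved, on the weight.

\begin{proposition}\label{p:cover}
Let $G$ be simply connected and $p=p(G)$. For each $j$, every box $B$ of level $n$ has a partition into at most $C2^{np}$ sets $Q$ such that
\[
\sum_{\nu}\max_{\lambda\in Q}\,\delta_\lambda*\delta_\mu(\nu)\le C\qquad\text{whenever }\mu_j+1\ge2^n.
\]
\end{proposition}

\begin{proof}
Renumber the simple roots so that the side lengths $T_i=2^{a_i}$ of $B$ are nonincreasing, and let $S_i=\{1,\dots,i\}$. Since $\rank\Gamma(S_i,j)\ge i-p$, we can successively choose linearly independent $\gamma_i\in\Gamma(S_i,j)$ for $p<i\le r$. Sums over $i$ will be over this range. Choose $\gamma_i^\pm\in\N^{S_i}$, $m_i$ and $\eta_i$ with
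\[
\gamma_i=\gamma_i^+-\gamma_i^-,\qquad N(\gamma_i^+,m_i\varpi_j;\eta_i)>0,\qquad N(\gamma_i^-,m_i\varpi_j;\eta_i)>0.
\]
These choices depend only on $j$ and the numbering, so finitely many serve for all boxes. Put $\sigma=\sum T_i(\gamma_i^++\gamma_i^-)$. Only terms with $i\ge h$ contribute to the $h$-th coordinate, so $\sigma_h\le CT_h$.

We construct the partition by Ruzsa's covering argument \cite{Ru}. The set
\[
Z=\Big\{\sum t_i\gamma_i:\ t_i\in\Z,\ 0\le t_i<T_i\Big\}
\]
has $\prod_{i>p}T_i$ elements, and $|z_h|\le\sigma_h$ for $z\in Z$. Thus $|B+Z|\le CT_1\cdots T_r$. Let $Y\subseteq B$ be maximal such that the sets $y+Z$, $y\in Y$, are disjoint. Then $|Y|\le CT_1\cdots T_p\le C2^{np}$, and $B\subseteq Y+Z-Z$ by maximality. Partition $B$ into at most $|Y|$ sets $Q$, each contained in some $y+Z-Z$.

Fix such $Q$ and $y$. Any $\lambda\in Q$ can be written as $y+\sum t_i\gamma_i$ with $|t_i|\le T_i$. Put
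\[
\lambda'=\sum\big((T_i-t_i)\gamma_i^++(T_i+t_i)\gamma_i^-\big),\qquad
\mu'=\sum2T_im_i\varpi_j,\qquad\nu'=\sum2T_i\eta_i.
\]
Then $N(\lambda',\mu';\nu')>0$ by (R1). The weights $\mu'$, $\nu'$ and $\lambda+\lambda'=y+\sigma$ do not depend on $\lambda\in Q$, and (R1) gives
\[
N(\lambda,\mu;\nu)\le N(y+\sigma,\mu+\mu';\nu+\nu').
\]
We have $y_h+\sigma_h+1\le CT_h\le C(\lambda_h+1)$ and $\mu'_j\le C2^n\le C(\mu_j+1)$. So (R2) yields $d_{y+\sigma}\le Cd_\lambda$, $d_{\mu+\mu'}\le Cd_\mu$ and $d_\nu\le d_{\nu+\nu'}$. Therefore
\[
\max_{\lambda\in Q}\,\delta_\lambda*\delta_\mu(\nu)\le C\,\delta_{y+\sigma}*\delta_{\mu+\mu'}(\nu+\nu').
\]
The sum of the right side over $\nu$ is at most $C$.
\end{proof}

\section{Weighted discrete hypergroups and examples}\label{s:weights}

\subsection{General theory}

A \emph{weight} is a function $\omega:H\to(0,\infty)$ with
\[
\omega(\delta_x*\delta_y):=\sum_t\omega(t)\,\delta_x*\delta_y(t)\le\omega(x)\omega(y).
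\]
The convolution algebra $\ell^1(H,\omega)$ has norm $\sum_t|f(t)|\omega(t)$. We identify it as a Banach space with $\ell^1(H)$ through the unit vectors $u_x=\delta_x/\omega(x)$. Then
\[
u_x*u_y=\sum_tc(x,y,t)u_t,\qquad c(x,y,t)=\frac{\omega(t)\,\delta_x*\delta_y(t)}{\omega(x)\omega(y)},\qquad\Omega(x,y)=\sum_tc(x,y,t).
\]
For $\varphi$ in the dual space $\ell^\infty(H)$, put
\[
M_\varphi(x,y)=\langle u_x*u_y,\varphi\rangle=\sum_t\varphi(t)c(x,y,t).
\]

\subsection{Weights on duals of compact Lie groups}

Let $G$ be a compact connected Lie group of rank $r\ge1$, and let $\tau$ be the word length on $\wG$ for a finite symmetric generating set. The \emph{polynomial weight} of order $\beta\ge0$ is $\omega_\beta=(1+\tau)^\beta$. The highest weights are the lattice points of an $r$-dimensional rational polyhedral cone, and $\tau$ is comparable to the norm of the highest weight; see \cite[Section 5]{LST}. In particular,
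\begin{equation}\label{e:sum}
\sum_{x\in\wG}\omega_\beta(x)^{-2}<\infty\iff\beta>r/2.
\end{equation}
For $t\in x*y$ we have $|\tau(t)-\tau(y)|\le\tau(x)$. So for this weight
\begin{equation}\label{e:poly}
\frac{\omega_\beta(t)}{\omega_\beta(x)\omega_\beta(y)}\le\frac{2^\beta}{\min\{\omega_\beta(x),\omega_\beta(y)\}}\quad(t\in x*y),
\qquad\lim_{y\to\infty}\Omega(x,y)=\frac1{\omega_\beta(x)}.
\end{equation}

The \emph{dimension weight} of order $\beta$ is $d^\beta:\lambda\mapsto d_\lambda^\beta$. The next proposition will be used to estimate it. For $\SU(n)$, the weaker bound $C/(1+|\lambda|)$ is due to Collins, Lee and \'Sniady \cite[Theorem 1.1]{CLS}.

\begin{proposition}\label{p:atoms}
Let $G$ be simple and simply connected. If $|\lambda|\le|\mu|$, then for all $\nu$,
\[
\delta_\lambda*\delta_\mu(\nu)\le C\prod_{i=1}^r(1+\lambda_i)^{-1}.
\]
\end{proposition}

\begin{proof}
Choose $j$ with $\mu_j=|\mu|$. Let $\zeta_i$ be the sum of the simple roots on the path $i=i_1,\dots,i_k=j$ in the Dynkin diagram. Ordering the vertices by distance from $j$ shows that $\zeta_1,\dots,\zeta_r$ are linearly independent.

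We use Dynkin's observation that $\xi=\varpi_i+\varpi_j-\zeta_i$ belongs to $\varpi_i*\varpi_j$. Here is a proof. Applied to the highest vector of $V_{\varpi_i}$, a product of distinct operators among $Y_{i_1},\dots,Y_{i_k}$ gives a nonzero vector exactly when it is of the form $Y_{i_h}\cdots Y_{i_1}$, $0\le h\le k$. The same holds for $V_{\varpi_j}$ with the path reversed. So in the tensor product the weight $\xi$ has multiplicity $k+1$. The weight $\xi+\alpha_l$ has multiplicity one if $l$ is on the path, and zero otherwise. Hence some nonzero vector of weight $\xi$ is killed by every $X_l$, as required.

Let $s=\sum_i\lambda_i\le r\mu_j$. By (R1), the set $\lambda*s\varpi_j$ contains the $\prod(1+\lambda_i)$ distinct weights $\nu'=\lambda+s\varpi_j-\sum t_i\zeta_i$ with $0\le t_i\le\lambda_i$. Summing over these and using (R1) and (R2), we get
\[
N(\lambda,\mu;\nu)\,d_\nu\prod_i(1+\lambda_i)
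\le\sum_{\nu'}N(2\lambda,\mu+s\varpi_j;\nu+\nu')\,d_{\nu+\nu'}
\le d_{2\lambda}\,d_{\mu+s\varpi_j}\le Cd_\lambda d_\mu.\qedhere
\]
\end{proof}

\section{Arens regularity}\label{s:arens}

In the notation above, the Arens products on $\ell^1(H,\omega)^{**}=\ell^\infty(H)^*$ are
\[
\langle\Phi\Box\Psi,\varphi\rangle=\Phi\big(x\mapsto\Psi(M_\varphi(x,\cdot))\big),\qquad
\langle\Phi\Diamond\Psi,\varphi\rangle=\Psi\big(y\mapsto\Phi(M_\varphi(\cdot,y))\big).
\]
The algebra is \emph{Arens regular} when they agree. We say that $\Omega$ \emph{$0$-clusters} if, for all sequences $(x_m)$ and $(y_n)$ of distinct points, the two iterated limits of $\Omega(x_m,y_n)$ are zero whenever both exist. The following proof adapts the double limit method of \cite{CY,BR}, with \eqref{e:proper} in place of cancellation.

\begin{theorem}\label{t:arens}
For a weighted discrete hypergroup $(H,\omega)$, the following are equivalent.
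\begin{enumerate}
\item[$(1)$] $\Omega$ $0$-clusters.
\item[$(2)$] $\Phi\Box\Psi=\Phi\Diamond\Psi=0$ whenever $\Phi$ and $\Psi$ annihilate $c_0(H)$.
\item[$(3)$] $\ell^1(H,\omega)$ is Arens regular.
\end{enumerate}
\end{theorem}

\begin{proof}
$(1)\Rightarrow(2)$. Regard $\Psi$ as a measure on the Stone--\v Cech remainder $H^*$ of $H$. Let $(x_m)$ be a sequence of distinct points, and let $g_m$ be the continuous extension of $\Omega(x_m,\cdot)$. We claim that $g_m\to0$ pointwise on $H^*$. If not, after passing to a subsequence, $g_m(\xi)>\varepsilon>0$ for some $\xi\in H^*$ and all $m$. We can then choose distinct $y_n$ with $\Omega(x_m,y_n)>\varepsilon$ for $m\le n$. Along subsequences both iterated limits exist, and this contradicts (1).

By dominated convergence, $|\Psi(M_\varphi(x_m,\cdot))|\le\|\varphi\|_\infty\int g_m\,d|\Psi|\to0$. So $x\mapsto\Psi(M_\varphi(x,\cdot))$ lies in $c_0(H)$, and $\Phi\Box\Psi=0$. The other product is treated symmetrically.

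$(2)\Rightarrow(3)$. This is \cite[Proposition 4.1]{AS}: the bidual is $\ell^1(H)\oplus c_0(H)^\perp$, and the products agree when a factor lies in the first summand.

$(3)\Rightarrow(1)$. Suppose (1) fails. By symmetry we may assume that there are sequences of distinct points with $\lim_n\Omega(x_m,y_n)>\varepsilon>0$ for every $m$. Using \eqref{e:proper}, select subsequences in the order $x_1,y_1,x_2,y_2,\dots$ so that $\Omega(x_m,y_n)>\varepsilon$ for $m\le n$, and so that each of the finite sets
\[
K'_m=\bigcup_{n<m}x_m*y_n,\qquad K_n=\bigcup_{m\le n}x_m*y_n
\]
misses those constructed before it. Let $\varphi$ be the indicator function of $\bigcup_nK_n$. Then $M_\varphi(x_m,y_n)>\varepsilon$ for $m\le n$, and $M_\varphi(x_m,y_n)=0$ for $m>n$. For weak$^*$ cluster points $\Phi$ of $(u_{x_m})$ and $\Psi$ of $(u_{y_n})$, we obtain $\langle\Phi\Box\Psi,\varphi\rangle\ge\varepsilon$ and $\langle\Phi\Diamond\Psi,\varphi\rangle=0$.
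\end{proof}

\section{Isomorphism to operator algebras}\label{s:op}

A Banach algebra is \emph{injective} if its multiplication $\m$ is bounded for the injective tensor norm. We write $\|\m\|_\epsilon$ for the bound. The algebra $\ell^1(H,\omega)$ is injective if and only if it is isomorphic to an operator algebra, and it is then Arens regular; see \cite[Corollary 2.2, Theorem 2.8]{LSS} and \cite[Section 5]{AS}.

For a matrix $M$, let $\|M\|_{\gamma_2}$ be the infimum of $\sup_x\|a(x)\|\sup_y\|b(y)\|$ over all Hilbert space factorizations $M(x,y)=\langle b(y),a(x)\rangle$. Grothendieck's inequality, with constant $\mathcal K$, says that
\begin{equation}\label{e:groth}
\Big|\sum_{x,y}M(x,y)z(x,y)\Big|\le\mathcal K\,\|M\|_{\gamma_2}\Big\|\sum_{x,y}z(x,y)\,u_x\otimes u_y\Big\|_\epsilon
\end{equation}
for finitely supported $z$ \cite{Pi}. The space $T^2(H)$ of \emph{Littlewood multipliers} consists of the functions $f_1+f_2$ on $H\times H$ with
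\[
\sup_y\|f_1(\cdot,y)\|_2+\sup_x\|f_2(x,\cdot)\|_2<\infty,
\]
and is normed by the infimum of this quantity.

\begin{dfn}
For a finite nonempty $Q\subseteq H$, put
\[
c(Q,y,t)=\max_{x\in Q}c(x,y,t),\qquad\Omega(Q,y)=\sum_tc(Q,y,t).
\]
Let $\kappa(Q)$ be the $\gamma_2$-norm of the matrix $c(x,y,t)/c(Q,y,t)$, with rows $x\in Q$ and columns the pairs $(y,t)$ for which $c(Q,y,t)>0$. Define $\Omega(x,Q)$ and $\kappa'(Q)$ in the same way, with the first two variables of $c$ interchanged.
\end{dfn}

When the products $u_x*u_y$, $x\in Q$, overlap heavily, $\Omega(Q,y)$ is about as small as a single value of $\Omega$. The next theorem then counts the whole block once, at the cost of the factor $\kappa(Q)$.

\begin{theorem}\label{t:block}
Let $(H,\omega)$ be a weighted discrete hypergroup. Let $(Q_i)_{i\in I}$ be finite nonempty subsets of $H$, with each point in at most $k$ of them. Suppose that $\theta_i,\theta'_i:H\to\C$ satisfy
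\begin{equation}\label{e:unity}
\sum_{i:\,x\in Q_i}\theta_i(y)+\sum_{i:\,y\in Q_i}\theta'_i(x)=1\qquad(x,y\in H),
\end{equation}
and that
\[
A=\sup_y\Big(\sum_i\big|\theta_i(y)\kappa(Q_i)\Omega(Q_i,y)\big|^2\Big)^{1/2},\qquad
A'=\sup_x\Big(\sum_i\big|\theta'_i(x)\kappa'(Q_i)\Omega(x,Q_i)\big|^2\Big)^{1/2}
\]
are finite. Then $\ell^1(H,\omega)$ is isomorphic to an operator algebra, and $\|\m\|_\epsilon\le\mathcal K\sqrt k\,(A+A')$.
\end{theorem}

\begin{proof}
Fix $\varepsilon>0$. For each $i$ choose vectors in a Hilbert space $\mathcal H_i$ with
\[
c(x,y,t)=c(Q_i,y,t)\langle b_i(y,t),a_i(x)\rangle\qquad(x\in Q_i),
\]
where $\|a_i(x)\|\le1$ and $\|b_i(y,t)\|\le(1+\varepsilon)\kappa(Q_i)$. Put $a_i(x)=0$ for $x\notin Q_i$. Given $\|\varphi\|_\infty\le1$, define vectors of $\bigoplus_i\mathcal H_i$ by
\[
a(x)=(a_i(x))_i,\qquad b(y)=\Big(\theta_i(y)\sum_t\varphi(t)c(Q_i,y,t)\,b_i(y,t)\Big)_i.
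\]
Then $\|a(x)\|\le\sqrt k$, $\|b(y)\|\le(1+\varepsilon)A$, and
\[
\langle b(y),a(x)\rangle=M_\varphi(x,y)\sum_{i:\,x\in Q_i}\theta_i(y).
\]
The second sum in \eqref{e:unity} is handled in the same way. Adding the two matrices and letting $\varepsilon\to0$ gives $\|M_\varphi\|_{\gamma_2}\le\sqrt k(A+A')$. Finally,
\[
\Big\|\sum_{x,y}z(x,y)\,u_x*u_y\Big\|=\sup_{\|\varphi\|_\infty\le1}\Big|\sum_{x,y}z(x,y)M_\varphi(x,y)\Big|,
\]
so the result follows from \eqref{e:groth}.
\end{proof}

\begin{rem}\label{r:AS}
Suppose $\Omega=f_1+f_2\in T^2(H)$. Take the singletons $Q_x=\{x\}$, so that $k=\kappa=\kappa'=1$. Put $\theta_x(y)=f_1(x,y)/\Omega(x,y)$ and $\theta'_y(x)=f_2(x,y)/\Omega(x,y)$. We get $\|\m\|_\epsilon\le\mathcal K\|\Omega\|_{T^2(H)}$, which is \cite[Theorem 5.2]{AS} with its constant.
\end{rem}

Where products do not overlap, square summability is needed. This will give our lower bounds.

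\begin{proposition}\label{p:lower}
Let $X\subseteq H$ be finite and $w:X\to[0,\infty)$. Suppose that, for infinitely many $y$, the sets $x*y$ $(x\in X)$ are pairwise disjoint and $\Omega(x,y)\ge w(x)$ on $X$. Then $\|\m\|_\epsilon\ge\|w\|_2$.
\end{proposition}

\begin{proof}
By \eqref{e:proper}, choose such a point $y_s$ for each $s\in\{-1,1\}^X$, with the sets $X*y_s$ pairwise disjoint. Let
\[
z=2^{-|X|}\sum_s\sum_{x\in X}s_xw(x)\,u_x\otimes u_{y_s}.
\]
By the Cauchy--Schwarz inequality and orthogonality of the signs,
\[
\|z\|_\epsilon=\sup_{\|\varphi\|_\infty\le1}2^{-|X|}\sum_s\Big|\sum_xs_xw(x)\varphi(x)\Big|\le\|w\|_2.
\]
The products $u_x*u_{y_s}$ have disjoint supports, so $\|\m(z)\|=2^{-|X|}\sum_{s,x}w(x)\Omega(x,y_s)\ge\|w\|_2^2$.
\end{proof}

\subsection{Duals of Lie groups with polynomial weights}

We first show that $\kappa$ grows slowly. The piecewise polynomial structure obtained from Steinberg's formula is well known; see for instance \cite{Ra}. Dyadic decomposition is a standard way to bound $\gamma_2$-norms, and is used for geometric set systems in discrepancy theory; see \cite{MNT}.

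\begin{lemma}\label{l:kappa}
Let $G$ be simply connected. There are $C$ and $m$, depending only on $G$, such that $\kappa(Q)\le C(n+1)^m$ for every weight $\omega$ on $\wG$ and every nonempty subset $Q$ of a box of level $n$.
\end{lemma}

\begin{proof}
Let $\ell_1,\dots,\ell_m$ be the forms $h\circ v$ with $h\in\mathcal F$ and $v\in W$. To each $m$-tuple $J$ of intervals associate the \emph{cell}
\[
Q_J=\{\lambda\in Q:\ \ell_i(\lambda)\in J_i\text{ for all }i\}.
\]
Fix $\mu$ and $\nu$. In each term of Steinberg's formula, the sign of $h$ at the argument of $\mathcal P$ is found by comparing $h(v\lambda)$ with a number independent of $\lambda$. By (R4), $Q$ is therefore a disjoint union of at most $C$ cells, on each of which $N(\cdot,\mu;\nu)$ agrees with a member of $\mathcal E$. On each of these cells, the column $f$ indexed by $(\mu,\nu)$ in the definition of $\kappa(Q)$ agrees with a member of
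\[
\mathcal E'=\{\lambda\mapsto g(\lambda)/(d_\lambda\omega(\lambda)):\ g\in\mathcal E\}.
\]
Also $|f|\le1$ on $Q$.

Each $\ell_i(Q)$ lies in an interval of $2^s$ integers, where $s\le n+C$. Bisect these intervals repeatedly. Every point lies in $s+1$ of the resulting dyadic intervals, and every subinterval is a disjoint union of at most $2(s+1)$ of them.

For each $m$-tuple $J$ of dyadic intervals, give $\mathcal E'|_{Q_J}$ the supremum norm and choose an Auerbach basis $(g_{J,l})_l$. Thus the basis vectors and their coordinate functionals have norm one. There are at most $\dim\mathcal E$ vectors in each basis, and they do not depend on $\mu,\nu$. Extend them by zero to $Q$. Then
\[
\sum_{J,l}|g_{J,l}(\lambda)|^2\le(s+1)^m\dim\mathcal E\qquad(\lambda\in Q).
\]
Split each of the cells belonging to $f$ into at most $(2s+2)^m$ dyadic cells, and expand $f$ on each. This gives $f=\sum b_{J,l}\,g_{J,l}$, where $|b_{J,l}|\le1$ and at most $C(s+1)^m$ coefficients are nonzero. We have factored the matrix through vectors of norm at most $C(s+1)^{m/2}$ on both sides.
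\end{proof}

\begin{theorem}\label{t:decay}
Let $G$ be a simply connected compact Lie group and $\beta>p(G)/2$. Let $\omega$ be a weight on $\wG$ such that
\begin{equation}\label{e:decay}
\frac{\omega(\nu)}{\omega(\lambda)\omega(\mu)}\le\frac C{(1+\min\{|\lambda|,|\mu|\})^\beta}\qquad(\nu\in\lambda*\mu).
\end{equation}
Then $\ell^1(\wG,\omega)$ is isomorphic to an operator algebra.
\end{theorem}

\begin{proof}
For each $j$, partition every box as in Proposition~\ref{p:cover}. Let $I$ be the set of resulting pairs $(j,Q)$. Each point belongs to exactly $r$ blocks of this family. Write $n(\cdot)$ for the level, and for each $\mu$ fix $j(\mu)$ with $\mu_{j(\mu)}=|\mu|$. Put
\[
\theta_{(j,Q)}(\mu)=1\ \text{ if }j=j(\mu),\ n(Q)\le n(\mu);\qquad
\theta'_{(j,Q)}(\lambda)=1\ \text{ if }j=j(\lambda),\ n(Q)<n(\lambda);
\]
and let all other values be zero. At $(\lambda,\mu)$, the two sums in \eqref{e:unity} are the indicators of $n(\lambda)\le n(\mu)$ and of $n(\mu)<n(\lambda)$. So \eqref{e:unity} holds.

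Suppose $\theta_{(j,Q)}(\mu)=1$ and $n(Q)=n$. Then $\mu_j+1\ge2^n$, and $1+\min\{|\lambda|,|\mu|\}\ge2^n$ for $\lambda\in Q$. Hence \eqref{e:decay} and Proposition~\ref{p:cover} give $\Omega(Q,\mu)\le C2^{-n\beta}$. For a given $j$ there are at most $C(n+1)^r2^{np(G)}$ blocks of level $n$. By Lemma~\ref{l:kappa},
\[
A^2\le C\sum_{n\ge0}(n+1)^{r+2m}\,2^{n(p(G)-2\beta)}<\infty.
\]
Since $\wG$ is commutative, the same bound holds for $A'$. Now apply Theorem~\ref{t:block}.
\end{proof}

\begin{theorem}\label{t:poly}
Let $G$ be a compact connected Lie group of rank $r\ge1$, and let $\omega_\beta$ be a polynomial weight on $\wG$.
\begin{enumerate}
\item[$(1)$] $\ell^1(\wG,\omega_\beta)$ is isomorphic to an operator algebra if and only if $\beta>p(G)/2$.
\item[$(2)$] $\Omega\in T^2(\wG)$ if and only if $\beta>r/2$.
\end{enumerate}
\end{theorem}

\begin{proof}
We begin with (2). By \eqref{e:poly}, $\Omega(x,y)\le2^\beta(\omega_\beta(x)^{-1}+\omega_\beta(y)^{-1})$. So \eqref{e:sum} gives sufficiency, as in \cite[Corollary 5.4]{AS}. Conversely, let $\Omega=f_1+f_2$ be a Littlewood decomposition. For fixed $x$ we have $f_2(x,y)\to0$ as $y\to\infty$, and hence $f_1(x,y)\to\omega_\beta(x)^{-1}$. Fatou's lemma and \eqref{e:sum} give $\beta>r/2$.

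For (1), suppose first that $G$ is not semisimple, so that $p(G)=r$. Sufficiency follows from (2) and Remark~\ref{r:AS}. There are infinitely many one-dimensional $y\in\wG$, and for each of them the sets $x*y$ are distinct singletons. By \eqref{e:poly}, Proposition~\ref{p:lower} applies to every finite $X$ with $w=1/(2\omega_\beta)$. So injectivity forces $\beta>r/2$, by \eqref{e:sum}.

Now let $G$ be semisimple and $p=p(G)$. Then $\wG$ is a subhypergroup of the dual $\N^r$ of $\widetilde G$, and it contains $q\N^r$ for some integer $q\ge1$. The polynomial weights of the two duals are equivalent on $\wG$. So $\ell^1(\wG,\omega_\beta)$ is isomorphic to a closed subalgebra of the corresponding algebra for $\widetilde G$. Sufficiency follows from \eqref{e:poly} and Theorem~\ref{t:decay}.

Conversely, suppose the algebra is injective. If $\beta=0$ then $\Omega\equiv1$, contrary to Theorem~\ref{t:arens}. This settles the case $p=0$. If $p>0$, choose $S$ and $j$ with $|S|-\rank\Gamma(S,j)=p$. There is a subset $S'\subseteq S$ of size $p$ with $\Z^{S'}\cap\Gamma(S,j)=\{0\}$. By the definition of $\Gamma(S,j)$, for each $m$ the sets $x*qm\varpi_j$, $x\in q\N^{S'}$, are pairwise disjoint. By \eqref{e:poly}, Proposition~\ref{p:lower} applies to every finite $X\subseteq q\N^{S'}$ with $w=1/(2\omega_\beta)$. Thus $\sum_{a\in\N^p}(1+|a|)^{-2\beta}<\infty$, which means $\beta>p/2$.
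\end{proof}

\begin{eg}
With Proposition~\ref{p:classical}, Theorem~\ref{t:poly} gives the following exact ranges.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|c|c}
G&\Omega\in T^2(\wG)&\text{operator algebra}\\\hline
\SU(n),\ n\ge2&\beta>(n-1)/2&\beta>\frac12\lfloor(n-1)/2\rfloor\\
\operatorname{SO}(2r+1),\ \operatorname{Sp}(r),\ r\ge2&\beta>r/2&\beta>\frac12\lfloor r/3\rfloor\\
\operatorname{SO}(2r),\ r\ge4&\beta>r/2&\beta>\frac12\lfloor r/3\rfloor\\
\operatorname U(n)&\beta>n/2&\beta>n/2
\end{array}
\]
In particular, for every $n\ge2$ there are weights on the dual of $\SU(n)$ to which Theorem~\ref{t:block} applies and \cite[Theorem 5.2]{AS} does not.
\end{eg}

\subsection{Duals of Lie groups with dimension weights}

The range obtained in \cite[Example 5.3]{AS} for $\SU(n)$ is $\beta>(n-1)/2$. The exact range does not depend on $n$ once $n\ge3$.

\begin{theorem}\label{t:dim}
Let $G$ be a simple, simply connected compact Lie group. Then $\ell^1(\wG,d^\beta)$ is isomorphic to an operator algebra whenever $\beta>\frac12\min\{1,p(G)\}$. For $G=\SU(n)$ this condition is also necessary. It reads $\beta>0$ for $n=2$, and $\beta>1/2$ for $n\ge3$.
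\end{theorem}

\begin{proof}
If $|\lambda|\le|\mu|$ and $\nu\in\lambda*\mu$, Proposition~\ref{p:atoms} gives
\[
\Big(\frac{d_\nu}{d_\lambda d_\mu}\Big)^\beta\le C\prod_i(1+\lambda_i)^{-\beta}.
\]
The same bound then holds for $\Omega(\lambda,\mu)$. For $\beta>1/2$ it is square summable in $\lambda$. Splitting $\Omega$ according to whether $|\lambda|\le|\mu|$ shows that $\Omega\in T^2(\wG)$, and Remark~\ref{r:AS} applies. The bound also implies \eqref{e:decay}, so Theorem~\ref{t:decay} covers all $\beta>0$ when $p(G)=0$.

Let $G=\SU(n)$. By Proposition~\ref{p:classical}, $p(G)=0$ exactly when $n=2$. Theorem~\ref{t:arens} excludes $\beta=0$, so assume $n\ge3$. For $a\le m$, Pieri's rule decomposes $V_{a\varpi_1}\otimes V_{m\varpi_1}$ without multiplicity into the representations with partitions $(a+m-b,b,0,\dots,0)$, $0\le b\le a$. Their $n$-th parts are zero, so for fixed $m$ each of these representations determines $a$. If $q_0,\dots,q_a$ are their masses under $\delta_{a\varpi_1}*\delta_{m\varpi_1}$, then by convexity
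\[
\Omega(a\varpi_1,m\varpi_1)=\sum_{b=0}^aq_b^{1+\beta}\ge(a+1)^{-\beta}.
\]
By Proposition~\ref{p:lower}, injectivity implies $\sum_a(a+1)^{-2\beta}<\infty$, that is, $\beta>1/2$.
\end{proof}

\appendix
\section{Appendix: The integer $p(G)$ for the classical groups}

Let $G$ be simply connected. Let $L_S$ be the connected subgroup containing the maximal torus whose simple roots are the $\alpha_i$ with $i\notin S$. Its characters correspond to $\Z^S$. Write $L_j$ for $L_{\{j\}}$, the stabilizer of the highest weight line of $V_{\varpi_j}$.

\begin{lemma}\label{l:gamma}
Let $\gamma\in\Z^S$.
\begin{enumerate}
\item[$(1)$] If $\gamma$ is $W$-conjugate to the highest weight of an irreducible representation with a nonzero $L_j$-fixed vector, then $\gamma\in\Gamma(S,j)$.
\item[$(2)$] If $\gamma\in\Gamma(S,j)$, then $\gamma$ is trivial on $L_S\cap gL_jg^{-1}$ for some $g\in G$.
\end{enumerate}
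\end{lemma}

\begin{proof}
The representations $V_{\lambda+\gamma}\otimes V_\mu$ and $V_\lambda\otimes V_\mu$ share a constituent exactly when $V_{\lambda+\gamma}\subseteq V_\lambda\otimes U$ for some irreducible $U\subseteq\operatorname{End}V_\mu$. The last inclusion is equivalent to $V_\mu\subseteq V_\mu\otimes U$.

A vector of weight $\gamma\in\Z^S$ is killed by all $X_i$, $i\notin S$, exactly when $L_S$ acts on it by the character $\gamma$. By (R3), $U$ contains such a vector $v\neq0$ if and only if $V_{\lambda+\gamma}\subseteq V_\lambda\otimes U$ for some $\lambda,\lambda+\gamma\in\N^S$; for the forward direction take $\lambda_i$ large for $i\in S$. Likewise, $U$ contains an $L_j$-fixed vector $u\neq0$ if and only if $U\subseteq\operatorname{End}V_{m\varpi_j}$ for some $m$. Hence $\gamma\in\Gamma(S,j)$ if and only if some irreducible $U$ contains both such a $v$ and such a $u$.

In (1), for $i\notin S$ the vector $\gamma+\alpha_i$ is longer than $\gamma$, so it is not a weight of the representation. A vector of weight $\gamma$ therefore serves as $v$. In (2), irreducibility gives $g$ with $\langle gu,v\rangle\neq0$. An element of $L_S\cap gL_jg^{-1}$ fixes $gu$ and preserves this inner product, so its eigenvalue on $v$ is $1$.
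\end{proof}

\begin{proposition}\label{p:classical}
In type $A_r$, $p(G)=\lfloor r/2\rfloor$. In types $B_r,C_r$ $(r\ge2)$ and $D_r$ $(r\ge4)$, $p(G)=\lfloor r/3\rfloor$.
\end{proposition}

\begin{proof}
We use the usual orthogonal coordinates $e_i$, and call $|S|-\rank\Gamma(S,j)$ the corank. Let $Z_j$ span the centre of the Lie algebra of $L_j$. It is an $L_j$-fixed vector of the adjoint representation.

\emph{Type $A$.} Let $n=r+1$. The set $S$ cuts $\{1,\dots,n\}$ into $|S|+1$ intervals. Suppose that $s$ of them are singletons. For two such singletons $\{a\},\{b\}$, Lemma~\ref{l:gamma}(1) gives $e_a-e_b\in\Gamma(S,j)$. If $s\ge1$, the corank is thus at most $|S|+1-s\le(n-1)/2$. If $s=0$, it is at most $|S|\le n/2-1$.

For the reverse inequality let $k=\lfloor r/2\rfloor$, $S=\{2,4,\dots,2k\}$ and $j=1$. An element of $\N^S$ has partition $(c_1,c_1,\dots,c_k,c_k,0,\dots,0)$. By Pieri's rule, each constituent of its product with $m\varpi_1$ is given by a partition of size $m+2\sum c_a$ whose $2a$-th part is $c_a$. Suppose that $c$ and $c'$ give a common constituent. Then two such partitions differ by $(t,\dots,t)$. Hence $c'_a=c_a+t$ for all $a$, and comparing sizes gives $2kt=nt$. As $2k<n$, we get $t=0$. So $\Gamma(S,1)=0$, and the corank is $k$.

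\emph{Types $B,C,D$: upper bound.} The rational span of $\Z^S$ has a basis $\varepsilon_a=\sum_{i\in I_a}e_i$, where $I_1,\dots,I_{|S|}$ are disjoint intervals in $\{1,\dots,r\}$. In type $D$ we may first have to apply the diagram automorphism $e_r\mapsto-e_r$.

Leave aside type $D$ with $j\ge r-1$. We claim that some positive multiples of $e_1$ and of $e_1+e_2$ are highest weights of irreducible representations with $L_j$-fixed vectors. The adjoint representation gives $e_1+e_2$ in types $B,D$, and $2e_1$ in type $C$. Let $V$ be the defining representation. Except in type $C$ with $j=r$, the operator $Z_j^2$ on $V$ is not scalar. Its traceless part is an $L_j$-fixed vector in the representation of highest weight $2e_1$ (types $B,D$) or $e_1+e_2$ (type $C$). In type $C$ with $j=r$ we have $L_j=\operatorname U(r)$, and twice any dominant weight is spherical by the Cartan--Helgason theorem \cite[Chapter V, Theorem 4.1]{He}. This proves the claim.

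By Lemma~\ref{l:gamma}(1), a positive multiple of $\varepsilon_a$ lies in $\Gamma(S,j)$ whenever $|I_a|\le2$. So the corank is at most the number of intervals of size at least three, which is at most $\lfloor r/3\rfloor$.

In type $D$ with $j\ge r-1$, it suffices to show that the corank is at most one, and we may assume $|S|\ge2$. The endomorphism algebra of the half-spin representation $V_{\varpi_j}$ contains $\Lambda^{2h}V$ for $2h<r$. If $r$ is even, it also contains one of the two irreducible halves of $\Lambda^rV$. All of these have $L_j$-fixed vectors, by the proof of Lemma~\ref{l:gamma}. So $\Gamma(S,j)$ contains $\varepsilon_a$ when $|I_a|$ is even. It contains at least one of $\varepsilon_a\pm\varepsilon_b$ when $a\neq b$ and $|I_a|,|I_b|$ are odd. Its rank is therefore at least $|S|-1$.

\emph{Types $B,C,D$: lower bound.} Choose $S$ so that the intervals cover $\{1,\dots,r\}$, with $\lfloor r/3\rfloor$ of size three and the others singletons. Let $\gamma=\sum c_a\varepsilon_a\in\Gamma(S,1)$. By Lemma~\ref{l:gamma}(2), $\gamma$ is trivial on the stabilizer in $L_S$ of some line $\C v\subseteq V$.

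If $|I_a|=3$, the corresponding summand $\mathfrak u(3)$ of the Lie algebra of $L_S$ acts on $V$ as $\C^3\oplus\overline{\C^3}$ plus a trivial representation. Let $v_1$ and $\overline{v_2}$ be the first two components of $v$. Let $P$ be the orthogonal projection of $\C^3$ onto a line orthogonal to $v_1$ and $v_2$. Then $\mathrm iP\in\mathfrak u(3)$ annihilates $v$, while the differential of $\gamma$ takes the value $\mathrm ic_a$ on it. Hence $c_a=0$, and the corank is at least $\lfloor r/3\rfloor$.
\end{proof}

\end{document}
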